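\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\et}{\mathrm{\acute{e}t}}
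\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\newcommand{\resprod}{\sideset{}{^{\prime}}\prod}

\begin{document}
\title[The local to global principle for higher zero-cycles]{A short proof of the local to global principle for higher zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local to global principle of Haas and L\"uders for higher zero-cycles over global fields. It quotes neither the Kato conjectures nor higher dimensional class field theory. Galois cohomology relative to a large finite set of places behaves like the cohomology of a finite field, and so one argument with hyperplane sections treats both the local and the global case. We also find that the Tate--Shafarevich groups of higher zero-cycles are finite in every degree, with no assumption on the reduction.
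\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a global field, $X$ a smooth projective $K$-scheme of pure dimension $d$ and $n$ an integer invertible in $K$. Conjectures of Kato and Saito \cite{KaS86} and of Colliot-Th\'el\`ene \cite{Co95} predict that reciprocity is the only obstruction to approximating local zero-cycles on $X$ by a global one. Haas and L\"uders proposed the following version for higher Chow groups.

\begin{conj}[{\cite[Conj. 1.3]{HL21}}]\label{conj}
Put $j=d+1-i$. A family in $\prod'_v\CH^i(X_{K_v},a,\Z/n\Z)$ which is orthogonal to $H^{2j+a}_\et(X,\mu_n^{\otimes j})$ comes from $\CH^i(X,a,\Z/n\Z)$.
\end{conj}

Here the restricted product, for Chow groups as for \'etale cohomology, consists of the families which at almost all $v$ extend over $\O_{K_v}$ to a fixed smooth projective spreading out of $X$. Haas and L\"uders proved the case $i=d+1$, and they did so for regular models as well. We work in the following situation.

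\begin{condition}\label{cond}
$S$ is a non-empty set of places of $K$ containing the archimedean ones, and $n$ is invertible in the ring $\O_S$ of $S$-integers. If $K$ has a real place, then $n$ is odd. The scheme $\X$ is regular, and it is flat and projective of relative dimension $d$ over $\O_S$, with smooth generic fiber $X$.
\end{condition}

Products over places run over the finite places only. As usual in Tate--Poitou duality, the archimedean factors are the modified groups, and these vanish under Condition \ref{cond} (see Remark \ref{arch}). For a Chow group or a cohomology group $A$ of $\X$, let $\Sha(A)$ be the subgroup of classes which vanish on $X_{K_v}$ for all finite $v\in S$. On the \'etale side, Saito \cite{Sa89} and Geisser and Schmidt \cite[Thms. A, B]{GS18} have shown that for every $a$ the sequence
\begin{equation}\label{GS}
H^{2d+2-a}_\et(\X,\mu_n^{\otimes d+1})\to\resprod_{v\in S}H^{2d+2-a}_\et(X_{K_v},\mu_n^{\otimes d+1})\to H^a_\et(\X,\Z/n\Z)^\vee
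\end{equation}
is exact and that its first map has finite kernel. Here $(-)^\vee$ is the Pontryagin dual. Our aim is the corresponding statement for cycles.

\begin{theorem}[Thm. \ref{mainintext}]\label{main}
Under Condition \ref{cond} the following hold for all $a\geq0$.
\begin{enumerate}
\item The sequence
\[
\CH^{d+1}(\X,a,\Z/n\Z)\to\resprod_{v\in S}\CH^{d+1}(X_{K_v},a,\Z/n\Z)\to H^a_\et(\X,\Z/n\Z)^\vee
\]
is exact.
\item The cycle class map sends $\Sha(\CH^{d+1}(\X,a,\Z/n\Z))$ onto $\Sha(H^{2d+2-a}_\et(\X,\mu_n^{\otimes d+1}))$.
\item The group $\Sha(\CH^{d+1}(\X,a,\Z/n\Z))$ is finite.
\end{enumerate}
\end{theorem}

This contains all four parts of \cite[Thm. 1.5]{HL21}. There $S$ is finite or cofinite. Over number fields, finiteness is obtained there for $a=1$, assuming that the reduction at the places dividing $n$ has at worst ordinary quadratic singularities.

The proof in \cite{HL21}, which is the only earlier one we know, deduces the theorem from Kato's conjectures \cite{Ka86} over finite fields, local rings, global fields and rings of integers, as established by Kerz and Saito \cite{KeS12} and by Jannsen \cite{Ja16}. For finiteness it also uses the class field theory of varieties over local fields \cite{JS12}. We use none of these results, and we prove the required Hasse principle directly. Three things make this short.
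\begin{itemize}
\item We compare $K$ with \emph{finitely many} henselizations. The relative Galois cohomology then has the properties of the cohomology of a finite field which the proof needs (Proposition \ref{likefinite}). In \cite{Ja16} a Hasse principle for function fields and the exactness of a complex of coinvariants are proved separately. Neither occurs here.
\item We run the induction on the cycles rather than on Kato homology (Lemma \ref{key}). This removes the configuration complexes of \cite{KeS12} and the weight complexes of \cite{Ja16}.
\item The kernel of the map in (2) is a quotient of finitely many local \'etale cohomology groups. So (3) needs no finiteness theorem for local Kato homology, which was the source of the restrictions in \cite{HL21}.
\end{itemize}

Besides \eqref{GS} and Tate--Poitou duality, we rely on the norm residue theorem, Deligne's theorem on weights, and Gabber's theorems on purity and alterations. All of these also underlie the earlier proof. Functoriality is taken from the six functor formalism for motives, which replaces the construction of pullbacks in \cite[Sec. 4]{KeS12}.

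Several ideas are borrowed. The plan of lifting a class generically, altering and adding an ample divisor is due to Jannsen and Saito \cite{JS09} and Kerz and Saito \cite{KeS12}. A similar induction for one-cycles was carried out by Saito and Sato \cite{SS10}, and the local cases of Lemma \ref{lefschetz} come from \cite{JS09} and \cite{SS10}. Proposition \ref{likefinite}(3) is a variant of \cite[Thm. 1.5]{Ja16}, and the use of Lie algebras in its proof goes back to Serre \cite{Se64}.

Section \ref{seccycles} collects formal properties of the cycle class map. Section \ref{secgalois} contains the Galois cohomology and Section \ref{seckato} the induction. Theorem \ref{main} is deduced in Section \ref{secmain}.

\section{Higher zero-cycles and the cycle class map}\label{seccycles}
Fix a prime $\ell$ invertible in $K$, odd if $K$ has a real place, and let $\Lambda$ be $\Z/\ell^r\Z$ or $\Q_\ell/\Z_\ell$. Write $\O_{(v)}\subset K_{(v)}$ for the henselizations at a finite place $v$. For a $K$-scheme $Y$ put $Y_v=Y\otimes_KK_{(v)}$.

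We consider schemes $Y$ on which $\ell$ is invertible and which are quasi-projective over $K$, $K_{(v)}$, $\O_S$ or $\O_{(v)}$. They are pro-\'etale over schemes of finite type over $\Z[1/\ell]$. For $y\in Y$ let $\delta(y)$ be the transcendence degree of $\kappa(y)$ over the prime field, increased by one in characteristic zero, and let $\delta(Y)=\max_y\delta(y)$.

Let $M(Y)$ and $E(Y)$ be the complexes computing motivic and \'etale Borel--Moore homology in dimension zero with coefficients in $\Lambda$. Let $Q(Y)$ be the cone of the cycle class map $\rho$, so that there is an exact sequence
\begin{equation}\label{MEQ}
\cdots\to M_a(Y)\xrightarrow{\rho}E_a(Y)\to Q_a(Y)\xrightarrow{\partial}M_{a-1}(Y)\to\cdots.
\end{equation}
To be precise, let $\MZ$ be Spitzweck's motivic cohomology spectrum over $\Z[1/\ell]$. By its construction \cite[Sec. 4.1]{Sp18} there is a triangle $\mathbf M\to\mathbf E\to\mathbf Q$ of $\MZ$-modules, where $\mathbf M=\MZ\otimes\Lambda$ and $\mathbf E$ represents \'etale cohomology. For $F\in\{M,E,Q\}$ we put $F(Y)=R\Gamma(Y,\omega^F_Y)$. Here $\omega_Y^F=p^!\mathbf F(1)[2]$ if $p\colon Y\to\Spec\Z[1/\ell]$ is of finite type, and in general $\omega^F_Y$ is obtained by pro-\'etale pullback.

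These theories are covariant for proper maps, contravariant for pro-\'etale maps and continuous. For closed $Z\subset Y$ they have compatible localization sequences
\[
\cdots\to F_a(Z)\to F_a(Y)\to F_a(Y-Z)\to F_{a-1}(Z)\to\cdots.
\]
If $Y$ is regular and connected and $\delta=\delta(Y)$, then localization for cycle complexes \cite{Le01}, \cite{Ge04} and absolute purity \cite{Fu02} give
\[
M_a(Y)=\CH^{\delta}(Y,a,\Lambda),\qquad E_a(Y)=H^{2\delta-a}_\et(Y,\Lambda(\delta)).
\]
As in \cite{HL21}, higher Chow groups mean the Zariski hypercohomology of Bloch's complex.

The next lemma is the observation of \cite{JS09} that $Q$ is Kato homology, up to a shift.

\begin{lemma}\label{points}
\begin{enumerate}
\item Compatibly with pro-\'etale pullback, $Q(Y)$ is represented by a complex $C(Y)$ with $C_a(Y)=\bigoplus_{\delta(y)=a+1}H^{a+2}(\kappa(y),\Lambda(a+1))$. In particular $Q_a(Y)=0$ for $a\geq\delta(Y)$.
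\item Every class in $Q_a(Y)$ lifts to $E_a(U)$ on some dense open $U\subset Y$.
\item $M_a(Y)=0$ for $a<0$. If $Y$ lies over $K$ or $K_{(v)}$, then $M_0(Y)=0$, and $M_1(Y)$ is generated by the groups $\kappa(y)^\times\otimes\Lambda$ of the closed points $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $F(Y)$ by the value of $\delta$ on supports. The graded pieces are sums of the complexes $F(\kappa)$ with $\kappa=\kappa(y)$. Put $\delta=\delta(y)$. The group $M_a(\kappa)$ vanishes for $a<\delta$, and $M_1(\kappa)=\kappa^\times\otimes\Lambda$ if $\delta=1$. This gives (3). By the norm residue theorem \cite{Vo11}, \cite{GL01}, the map $M_a(\kappa)\to E_a(\kappa)$ is bijective for $a\geq\delta$. Since $\mathrm{cd}_\ell(\kappa)\leq\delta+1$, the only homology of $Q(\kappa)$ is
\[
Q_{\delta-1}(\kappa)=E_{\delta-1}(\kappa)=H^{\delta+1}(\kappa,\Lambda(\delta)).
\]
This gives (1), and (2) follows by continuity.
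\end{proof}

An \emph{$\ell'$-alteration} is a projective, surjective, generically finite map of integral schemes whose degree is prime to $\ell$.

\begin{lemma}\label{transfer}
Let $f\colon Y'\to Y$ be an $\ell'$-alteration of regular schemes. There are split injections $f^*\colon\omega^F_Y\to f_*\omega^F_{Y'}$, compatible with $\mathbf M\to\mathbf E\to\mathbf Q$. Hence $F(V)$ is a direct summand of $F(V\times_YY')$, functorially in the pro-\'etale $Y$-scheme $V$.
\end{lemma}
\begin{proof}
The map $f$ is a projective local complete intersection of virtual dimension $0$. As $\MZ$ is oriented, the fundamental class of $f$ \cite[Secs. 3, 4]{DJK21} gives a map $f^*\omega\to f^!\omega$, natural in the $\MZ$-module $\omega$ on $Y$. By the projection formula, the composite
\[
\omega\to f_*f^*\omega\to f_*f^!\omega\to\omega
\]
is multiplication by $u=f_*(1)\in H^{0,0}(Y,\MZ)$. At a point $y$ this class has a value $u(y)\in H^{0,0}(\kappa(y),\MZ)=\Z$, and at the generic point the value is $\deg f$. Modulo $\ell$ it does not depend on $y$, being given by the image of $u$ in $H^0_\et(Y,\Z/\ell\Z)=\Z/\ell\Z$. So $u$ acts invertibly on every $y^*\omega_Y^F$. The functors $y^*$ are jointly conservative, by localization and continuity \cite[Sec. 4.3]{CD19}, so $u$ acts invertibly on $\omega_Y^F$. Finally $f^!\omega_Y^F=\omega_{Y'}^F$.
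\end{proof}

The following form of Suslin's rigidity argument (compare Jannsen \cite{Ja15}) lets us work with henselizations.

\begin{lemma}\label{rigidity}
For $X$ smooth over $K$, the map $\CH^i(X_v,a,\Z/\ell^r\Z)\to\CH^i(X_{K_v},a,\Z/\ell^r\Z)$ is bijective. The same holds for \'etale cohomology.
\end{lemma}
\begin{proof}
The fields $k=K_{(v)}$ and $K_v$ have the same absolute Galois group, so the \'etale case follows from the Hochschild--Serre spectral sequence.

The functor $\mathcal H(T)=\CH^i(X\times_KT,a,\Z/\ell^r\Z)$ is a continuous, homotopy invariant presheaf with transfers. Let $B$ be a smooth affine curve over $K_v$ and $z\in\mathcal H(B)$. The map $s\mapsto s^*z$ on $B(K_v)$ factors through a homomorphism on the relative Picard group $\mathrm{Pic}(\bar B,\bar B-B)$ of the regular compactification \cite[Thm. 7.16]{MVW06}. This is the group of $K_v$-points of a smooth group scheme on which multiplication by $\ell^r$ is \'etale. The multiples of $\ell^r$ therefore form an open subgroup, and $s\mapsto s^*z$ is locally constant.

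As $K_v/k$ is separable, $\Spec K_v$ is a limit of affine $k$-schemes $T$ which are \'etale over affine spaces. Let $t\in T(K_v)$ be the tautological point and $z\in\mathcal H(T)$. Move the coordinates of $t$ into the dense subfield $k$, one at a time. Each move is along a smooth curve, so if it is small it does not change $t^*z$. The final point lies in $T(k)$, because $k$ is separably closed in $K_v$. This proves surjectivity. A class in the kernel vanishes on some $T$, and is zero since $T(k)\neq\emptyset$.
\end{proof}

\section{Tate--Poitou duality relative to finitely many places}\label{secgalois}
Let $G_K$ be the absolute Galois group of $K$. For a finite set $\Sigma$ of finite places, let $\Sha^i_\Sigma(N)\subset H^i(K,N)$ be the group of classes vanishing at all $v\notin\Sigma$. We use duality in the following form.

\begin{theorem}[{\cite[7.2.6, 8.6.7, 8.6.10]{NSW08}}]\label{TP}
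Let $N$ be a finite $G_K$-module of $\ell$-power order and $N'=N^\vee(1)$. Then $H^i(K_v,N')$ is dual to $H^{2-i}(K_v,N)$, the group $\Sha^2_\emptyset(N')$ is dual to $\Sha^1_\emptyset(N)$, and
\[
H^i(K,N')\to\resprod_vH^i(K_v,N')\to H^{2-i}(K,N)^\vee
\]
is exact. For $i=2$ the restricted product is a direct sum.
\end{theorem}

\begin{definition}
For a discrete $\ell$-primary torsion $G_K$-module $A$, a $K$-scheme $Y$ and $F\in\{M,E,Q\}$ put
\begin{align*}
h^i(A)&=H^i\cone\Big(R\Gamma(K,A(1))\to\bigoplus_{v\in\Sigma}R\Gamma(K_{(v)},A(1))\Big),\\
F_a^\Sigma(Y)&=H_{a+2}\cone\Big(F(Y)\to\bigoplus_{v\in\Sigma}F(Y_v)\Big).
\end{align*}
\end{definition}

Thus there is an exact sequence
\begin{equation}\label{rel}
\cdots\to F^\Sigma_{a-1}(Y)\to F_a(Y)\to\bigoplus_{v\in\Sigma}F_a(Y_v)\to F^\Sigma_{a-2}(Y)\to F_{a-1}(Y)\to\cdots.
\end{equation}
The theories $F^\Sigma$ inherit \eqref{MEQ}, the localization sequences and the injections $f^*$ of Lemma \ref{transfer}. If $Y$ lies over a finite extension $L$ of $K$, they do not change when we replace $K$ by $L$ and $\Sigma$ by the places above it.

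For a finite field $k$, the functors $H^i(k,-)$ vanish for $i\geq2$, the group $H^0(k,\Q_\ell/\Z_\ell)$ is divisible, and $H^1(k,T^\vee)=0$ for a lattice $T$ of non-zero weight. The functors $h^i$ behave in the same way.

\begin{proposition}\label{likefinite}
\begin{enumerate}
\item $h^i=0$ for $i\geq2$.
\item The map $h^1(\Lambda)\to\Br(K)$ is injective, and $h^0(\Q_\ell/\Z_\ell)$ is divisible.
\item Let $T$ be a free $\Z_\ell$-module of finite rank with a continuous $G_K$-action which is unramified and pure of weight $w\neq0$ at all finite $v\notin\Sigma$. Then $h^1(T^\vee)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) All the fields have cohomological dimension $2$. So we need $H^2(K,N')\to\bigoplus_{v\in\Sigma}H^2(K_v,N')$ to be onto for finite $N$. This follows from Theorem \ref{TP}, because for a single $v\notin\Sigma$ the group $H^2(K_v,N')=H^0(K_v,N)^\vee$ already maps onto $H^0(K,N)^\vee$.

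(2) The map $K^\times\otimes\Lambda\to\bigoplus_{v\in\Sigma}K_v^\times\otimes\Lambda$ is onto by weak approximation. This gives the first claim. Hence $h^1(\Z/\ell\Z)\to h^1(\Q_\ell/\Z_\ell)$ is injective, and its kernel is $h^0(\Q_\ell/\Z_\ell)/\ell$.

(3) Let $N=T/\ell^r$. The kernel of $h^1(N^\vee)\to\bigoplus_{v\notin\Sigma}H^2(K_v,N')$ is an extension of $\Sha^2_\emptyset(N')$ by the cokernel of $H^1(K,N')\to\bigoplus_{v\in\Sigma}H^1(K_v,N')$. By Theorem \ref{TP} these two groups are dual to $\Sha^1_\emptyset(N)$ and $\Sha^1_\Sigma(N)/\Sha^1_\emptyset(N)$. For $v\notin\Sigma$ the colimit of $H^2(K_v,N')$ over $r$ is $H^0(K_v,T)^\vee=0$. So it suffices to show that the groups $\Sha^1_\Sigma(T/\ell^r)$ are finite with inverse limit zero.

By Chebotarev's theorem, a cocycle $c$ with class in $\Sha^1_\Sigma(N)$ satisfies $c(g)\in(g-1)N$ for all $g$. It therefore factors through the image of $G_K$ in $\mathrm{Aut}(N)$, which proves finiteness. By compactness, an element of the limit is given by a continuous cocycle $c\colon G\to T$ on the image $G\subset\mathrm{GL}(T)$ of $G_K$, with $c(g)\in(g-1)T$ for all $g$.

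Let $\varphi$ be a Frobenius element at some $v\notin\Sigma$. After subtracting a coboundary we have $c(\varphi)=0$, and then
\[
c(\varphi g\varphi^{-1})=\varphi\,c(g).
\]
The map $g\mapsto(c(g),g)$ is a continuous homomorphism $G\to T\rtimes G$ of $\ell$-adic Lie groups, hence analytic. The derivative $\mathrm{Lie}(G)\to T\otimes\Q_\ell$ of $c$ commutes with $\varphi$. Its source lies in $\mathrm{End}(T)\otimes\Q_\ell$ and has weight $0$, while its target has weight $w$. So it is zero. Thus $c$ vanishes on an open subgroup and takes finitely many values. These are permuted by $\varphi$, hence fixed by a power of $\varphi$, hence zero.
\end{proof}

\begin{lemma}\label{range}
Let $Y$ be quasi-projective over $K$.
\begin{enumerate}
\item $M^\Sigma_a(Y)=0$ for $a<0$, and $Q^\Sigma_a(Y)=0$ for $a\geq\dim Y$.
\item If $Y$ is affine of dimension $e$, every class in $H^{e+2}_\et(Y,\Lambda(e+1))$ vanishes on $Y_v$ for almost all $v$. For arbitrary $Y$, the same is true of every element of $C_a(Y)$.
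\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{points}(3) and weak approximation in the residue fields of closed points, $M_1(Y)\to\bigoplus_{v\in\Sigma}M_1(Y_v)$ is onto. Now (1) follows from \eqref{rel} and Lemma \ref{points}. The group in (2) is $H^2(K,H^e(\bar Y,\Lambda(e+1)))$ by Artin vanishing, the bar denoting base change to a separable closure. A class in $H^2$ of a torsion module vanishes at almost all places. The statement on $C_a(Y)$ follows by spreading out.
\end{proof}

\section{The Hasse principle for Kato homology}\label{seckato}
We take $\Lambda=\Q_\ell/\Z_\ell$ until Corollary \ref{hasse}, and treat two settings at once.
\begin{itemize}
\item \emph{Local:} schemes over $\O_{(v)}$ with $v\nmid\ell$, flat or not, and the theories $M,E,Q$.
\item \emph{Global:} schemes over $K$ and the theories $M^\Sigma,E^\Sigma,Q^\Sigma$. We drop the superscript up to and including Lemma \ref{key}.
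\end{itemize}
In both settings $M_a=0$ for $a<0$, and $Q_a(Y)=0$ for $Y$ projective and $a\geq\dim Y$ (Lemmas \ref{points} and \ref{range}).

\begin{definition}
A projective scheme $Y$ is \emph{acyclic} if $Q_a(Y)=0$ for all $a\geq0$. In that case $\rho\colon M_a(Y)\to E_a(Y)$ is bijective for all $a\geq0$.

The \emph{strata} of a simple normal crossing divisor on $Y$ are $Y$ itself and the connected components of the intersections of its components. A \emph{good triple} $(Y,D,H)$ consists of a regular integral projective scheme $Y$, a divisor $D$ and a hyperplane section $H$ such that $D+H$ is a simple normal crossing divisor. In the local setting we require $D$ to contain the reduced special fiber if $Y$ is flat. In the global setting we require all strata of $D+H$ to be smooth over one finite extension of $K$.
\end{definition}

\begin{lemma}\label{gabber}
Let $Y$ be integral and projective and let $U\subset Y$ be a dense open. There are a good triple $(Y',D,H)$ and an $\ell'$-alteration $f\colon Y'\to Y$ with $f(Y'-D)\subset U$.
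\end{lemma}
\begin{proof}
If $Y$ is flat over $\O_{(v)}$, first remove the special fiber from $U$. Gabber's theorem \cite[Thms. 2.1, 2.4]{IT14} gives an $\ell'$-alteration with $Y'$ regular and $f^{-1}(Y-U)$ the support of a simple normal crossing divisor $D$. Over a field the strata can be taken smooth over a finite extension. In the global setting Bertini's theorem then gives $H$.

In the local setting, choose a hyperplane over the residue field which is transversal to all strata lying in the special fiber, and lift it. One exists over every residue extension of large degree. We may pass to such an extension of degree prime to $\ell$, replacing $Y'$ by a component of the corresponding unramified base change. At a closed point the smallest stratum of $D$ lies in the special fiber. So $D+H$ has simple normal crossings at all closed points, hence everywhere.
\end{proof}

\begin{lemma}\label{lefschetz}
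Let $(Y,D,H)$ be a good triple and, in the global setting, let $\Sigma$ be large enough. Then for every stratum $Z$ of $D$:
\begin{itemize}
\item[(L)] $E_a(Z\cap H)\to E_a(Z)$ is surjective for $0\leq a<\dim Z$ and injective for $0\leq a<\dim Z-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $e=\dim Z$ and $V=Z-H$. We may assume $e\geq1$. By localization, (L) holds if $E_a(V)=0$ for $a<e$.

\emph{$Z$ is flat over $\O_{(v)}$.} Let $W$ be its reduced special fiber and $j\colon V\to Z$ the inclusion. By absolute purity, $Rj_*\Lambda$ has cohomology $\Lambda$ in degree $0$ and $\Lambda_{Z\cap H}(-1)$ in degree $1$, the latter given by the Kummer class of an equation of $H$. The same description holds on each intersection of components of $W$, as these meet $H$ transversally. So $Rj_*\Lambda$ commutes with restriction to these intersections, and to $W$ by Mayer--Vietoris. Proper base change now gives
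\[
E_a(V)=H^{2e-a}_\et(V,\Lambda(e))=H^{2e-a}_\et(W-H,\Lambda(e)).
\]
This vanishes for $a<e$, since $W-H$ is affine of dimension $e-1$ over a finite field.

\emph{$Z$ is smooth over a finite or global field.} Take the field of constants $k$ of $Z$ as ground field. If $k$ is finite, put $h^i=H^i(k,-)$. In both cases there is a spectral sequence
\begin{equation}\label{HS}
h^i\big(H^j(\bar V,\Lambda(e))\big)\Rightarrow E_{2e-i-j}(V),
\end{equation}
and likewise for $Z$. By Artin vanishing, Poincar\'e duality and $h^{\geq2}=0$, we get $E_a(V)=0$ for $a<e-1$ and
\[
E_{e-1}(V)=h^1(T^\vee),\qquad T=H^e_c(\bar V,\Z_\ell).
\]
The module $T$ is torsion free because $H^{e-1}_c(\bar V,\Z/\ell\Z)=0$. By the exact sequence
\[
H^{e-1}(\overline{Z\cap H},\Q_\ell)\to T\otimes\Q_\ell\to H^e(\bar Z,\Q_\ell)
\]
and Deligne's theorem \cite{De74}, it is an extension of lattices which are pure of weights $e$ and $e-1$. In the global case this holds outside $\Sigma$ once $\Sigma$ contains the places above $\ell$ and those of bad reduction of $Z$ and $Z\cap H$. For $e\geq2$ we conclude that $h^1(T^\vee)=0$, using Proposition \ref{likefinite}(3).

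For $e=1$ we need $E_0(Z\cap H)\to E_0(Z)$ to be onto. The lattice $H^1(\bar Z,\Z_\ell)$ has weight $1$, so by the spectral sequence for $Z$ the pushforward $E_0(Z)\to E_0(\Spec k)=h^0(\Lambda)$ is injective. For a point $x\in Z\cap H$, the image of $E_0(x)$ in $h^0(\Lambda)$ contains $[\kappa(x):k]\,h^0(\Lambda)$. This is the whole group, by divisibility.
\end{proof}

The next lemma is the inductive step in both settings.

\begin{lemma}\label{key}
Let $(Y,D,H)$ be a good triple. Assume that all strata of $D$ satisfy \textup{(L)} and that all strata of $D+H$ other than $Y$ are acyclic. If $a\geq0$ and the restriction of $\alpha\in Q_a(Y)$ to $Y-D$ lifts to $E_a(Y-D)$, then $\alpha=0$.
\end{lemma}
\begin{proof}
Put $m=\dim Y$. We may assume $a<m$. For a stratum $Z\neq Y$ of $D$, both $Z$ and $Z\cap H$ are acyclic, so (L) holds with $M$ in place of $E$. By localization, $M_q(Z-H)=0$ for $q<\dim Z$. The disjoint union $D^{[p]}$ of the $(p+1)$-fold intersections of components of $D$ has pure dimension $m-1-p$. So the Mayer--Vietoris spectral sequence $M_q(D^{[p]}-H)\Rightarrow M_{p+q}(D-H)$ shows that
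\[
M_b(D-H)=0\qquad\text{for }b<m-1.
\]

We claim that $\partial\alpha\in M_{a-1}(Y)$ is zero. This is clear for $a=0$, so let $a\geq1$. By assumption $\partial\alpha$ vanishes on $Y-D$. Its restriction to $Y-H$ therefore comes from $M_{a-1}(D-H)=0$, and so $\partial\alpha$ is the image of some $\gamma\in M_{a-1}(H)$. As $\rho\partial\alpha=0$, the injectivity in (L) gives $\rho\gamma=0$. Since $H$ is acyclic, $\gamma=0$.

Hence $\alpha$ comes from $E_a(Y)$, and by the surjectivity in (L) from $E_a(H)$. It then lies in the image of $Q_a(H)=0$.
\end{proof}

\begin{proposition}\label{local}
Let $v\nmid\ell$ and let $Y$ be regular and projective over $\O_{(v)}$. Then $Q_a(Y)=0$ for $a\geq0$.
\end{proposition}
\begin{proof}
We may assume that $Y$ is integral, and use induction on $\dim Y$. A class $\alpha\in Q_a(Y)$ lifts to $E_a(U)$ on a dense open $U$. Take $f$ as in Lemma \ref{gabber}. Then $f^*\alpha=0$ by Lemmas \ref{lefschetz} and \ref{key}, and $\alpha=0$ by Lemma \ref{transfer}.
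\end{proof}

\begin{proposition}\label{global}
Let $Y$ be smooth and projective over a finite extension of $K$.
\begin{enumerate}
\item For almost all $v$ we have $Q_a(Y_v)=0$ for all $a\geq1$.
\item If $\Sigma$ contains the exceptional places of \textup{(1)}, then $Q^\Sigma_a(Y)=0$ for all $a\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For almost all $v$, the scheme $Y_v$ has a regular projective model $\mathcal Y$ over $\O_{(v)}$ with regular reduced special fiber $W$. Apply Proposition \ref{local} to both ends of the exact sequence $Q_a(\mathcal Y)\to Q_a(Y_v)\to Q_{a-1}(W)$.

(2) We may assume that $Y$ is integral, and use induction on $m=\dim Y$. Let $\alpha\in Q_a^\Sigma(Y)$ with $0\leq a<m$. We argue as in Proposition \ref{local}. The alteration will force us to enlarge $\Sigma$, so we first choose $U$ independently of the enlargement.

Represent $\alpha$ by a cycle $x\in C_{a+1}(Y)$ and chains $y_v\in C_{a+2}(Y_v)$ with $dy_v=x|_{Y_v}$ for $v\in\Sigma$. By (1) such $y_v$ exist for $v\notin\Sigma$ too, and by Lemma \ref{range}(2) we may take almost all of them to be zero. This defines a lift $\alpha'\in Q^{\Sigma'}_a(Y)$ of $\alpha$ for each finite $\Sigma'\supset\Sigma$. We claim that there is a dense open $U$ such that $\alpha'|_U$ lifts to $E^{\Sigma'}_a(U)$ for every $\Sigma'$.

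As $K_{(v)}/K$ is algebraic, every dense open of $Y_v$ contains some $U_v$. So we can choose an affine $U$ which avoids the finitely many non-generic points occurring in $x$ and in the $y_v$.
\begin{itemize}
\item If $a<m-2$, then $\alpha'|_U=0$.
\item If $a=m-2$, then $x|_U=0$, and $\alpha'|_U$ is the image under \eqref{rel} of the classes $y_v\in Q_m(U_v)$. After shrinking $U$, the finitely many non-zero ones lift to $E_m(U_v)$.
\item If $a=m-1$, then all $y_v$ are zero, and so $x|_{Y_v}=0$ for all $v$. After shrinking $U$, the class $x$ lifts to $\tilde x\in E_m(U)$. By Lemma \ref{range}(2), $\tilde x$ vanishes on almost all $U_v$. It vanishes at the generic points of the others, where $E_m=Q_m$, hence on all $U_v$ after shrinking again. So $\tilde x$ lifts to $E_a^{\Sigma'}(U)$. Any lift maps to $\alpha'|_U$, because $Q_a^{\Sigma'}(U)\to Q_m(U)$ is injective by \eqref{rel}.
\end{itemize}
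This proves the claim. Apply Lemma \ref{gabber} to $U$. By induction and Lemma \ref{lefschetz}, the resulting triple satisfies the hypotheses of Lemma \ref{key} for large $\Sigma'$. Hence $f^*\alpha'=0$, so $\alpha'=0$ and $\alpha=0$.
\end{proof}

\begin{corollary}\label{hasse}
Assume Condition \ref{cond} with $n=\ell^r$, and let $\Lambda=\Z/n\Z$. Then
\[
Q_a(\X)\to\prod_{v\in S}Q_a(X_v)
\]
is injective for $a=0$. For $a\geq1$ it is bijective, and almost all factors vanish.
\end{corollary}
\begin{proof}
Propositions \ref{local} and \ref{global} hold for $\Z/n\Z$, by the exact sequences
\[
Q_{a+1}(-,\Q_\ell/\Z_\ell)\to Q_a(-,\Z/n\Z)\to Q_a(-,\Q_\ell/\Z_\ell)
\]
and their analogues for $Q^\Sigma$.

First let $S$ be the set of all places, so that $\X=X$. We may assume that $X$ is connected with field of constants $K$. Since $M_{\leq0}(X)=0=M^\Sigma_{<0}(X)$, the Hochschild--Serre spectral sequence gives
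\[
Q_0(X)=E_0(X)=\Br(K)[n],\qquad Q^\Sigma_{-1}(X)=E^\Sigma_{-1}(X)=h^1(\Lambda),
\]
and likewise $Q_0(X_v)=\Br(K_v)[n]$. So the case $a=0$ is the Hasse principle for $\Br(K)$. Moreover $Q^\Sigma_{-1}(X)\to Q_0(X)$ is injective by Proposition \ref{likefinite}(2). The case $a\geq1$ now follows from \eqref{rel} and Proposition \ref{global}.

For general $S$, let $W_v$ be the fiber of $\X$ at $v\notin S$. By Proposition \ref{local} for $\X\otimes\O_{(v)}$, the boundary map $Q_a(X_v)\to Q_{a-1}(W_v)$ is bijective for $a\geq1$ and injective for $a=0$. Consider, for $a\geq0$, the localization sequence
\[
Q_{a+1}(X)\to\bigoplus_{v\notin S}Q_a(W_v)\to Q_a(\X)\to Q_a(X)\to\bigoplus_{v\notin S}Q_{a-1}(W_v).
\]
Its first map is onto by the case already treated. So $Q_a(\X)$ is the kernel of $Q_a(X)\to\prod_{v\notin S}Q_a(X_v)$, and the same case gives the result.
\end{proof}

\section{Main theorem: exactness and finiteness}\label{secmain}
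Theorem \ref{main} now follows from a single diagram.

\begin{theorem}\label{mainintext}
Assume Condition \ref{cond} and let $a\geq0$.
\begin{enumerate}
\item A family in $\prod'_{v\in S}\CH^{d+1}(X_{K_v},a,\Z/n\Z)$ comes from $\CH^{d+1}(\X,a,\Z/n\Z)$ if and only if it is orthogonal to $H^a_\et(\X,\Z/n\Z)$.
\item The map $\Sha(\CH^{d+1}(\X,a,\Z/n\Z))\to\Sha(H^{2d+2-a}_\et(\X,\mu_n^{\otimes d+1}))$ is surjective.
\item The group $\Sha(\CH^{d+1}(\X,a,\Z/n\Z))$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $n=\ell^r$, and we take $\Lambda=\Z/n\Z$. Write $F_a=F_a(\X)$ and $F'_a=\prod_{v\in S}F_a(X_v)$. By Lemma \ref{rigidity}, $M'_a$ and $E'_a$ are also the full products formed with the completions. By Corollary \ref{hasse} we have a commutative diagram with exact rows
\[
\begin{tikzcd}
&Q_{a+1}\ar[r]\ar[d,"\cong"]&M_a\ar[r,"\rho"]\ar[d]&E_a\ar[r]\ar[d]&Q_a\ar[d,hook]\\
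E'_{a+1}\ar[r]&Q'_{a+1}\ar[r]&M'_a\ar[r,"\rho"]&E'_a\ar[r]&Q'_a.
\end{tikzcd}
\]
Suppose that $\xi\in E_a$ and $z\in M'_a$ have the same image in $E'_a$. Then $\xi$ vanishes in $Q_a$, so it lifts to $M_a$. The image of the lift in $M'_a$ differs from $z$ by a class from $Q'_{a+1}\cong Q_{a+1}$. Correcting by this class, we obtain an element of $M_a$ which maps to both $\xi$ and $z$.

Taking $z=0$ gives (2). If $z$ lies in the restricted product, so does $\rho(z)$. By \eqref{GS}, $z$ is then orthogonal to $H^a_\et(\X,\Z/n\Z)$ exactly when $\rho(z)$ comes from some $\xi\in E_a$. This gives (1).

By the diagram, the kernel of the map in (2) is a quotient of the image of $E'_{a+1}\to Q'_{a+1}$. This image is finite, because almost all factors of $Q'_{a+1}$ vanish and each $E_{a+1}(X_v)=H^{2d+1-a}_\et(X_{K_v},\mu_n^{\otimes d+1})$ is finite. The target of the map in (2) is the finite kernel in \eqref{GS}. This gives (3).
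\end{proof}

\begin{remark}\label{arch}
The convention on archimedean places is needed in (1). Take $K=\Q(\mu_3)$, $\X=\Spec K$, $n=3$ and $a=2$. All the Chow groups are then $\mu_3$. A family which is non-trivial only at the complex place has trivial class in modified cohomology, but it is not global.

Parts (2) and (3) remain true if one defines $\Sha$ using the unmodified archimedean groups as well. Indeed, for archimedean $v$ a field of transcendence degree $e$ over $K_v$ has $\ell$-cohomological dimension at most $e$. So $\rho$ is bijective for $X_{K_v}$, by the proof of Lemma \ref{points}.
\end{remark}

\begin{thebibliography}{MVW06}
\bibitem[CD19]{CD19} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.
\bibitem[Co95]{Co95} J.-L. Colliot-Th\'el\`ene, L'arithm\'etique du groupe de Chow des z\'ero-cycles, \emph{J. Th\'eor. Nombres Bordeaux} 7 (1995), 51--73.
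\bibitem[DJK21]{DJK21} F. D\'eglise, F. Jin and A. A. Khan, Fundamental classes in motivic homotopy theory, \emph{J. Eur. Math. Soc.} 23 (2021), 3935--3993.
\bibitem[De74]{De74} P. Deligne, La conjecture de Weil I, \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.
\bibitem[Fu02]{Fu02} K. Fujiwara, A proof of the absolute purity conjecture (after Gabber), \emph{Adv. Stud. Pure Math.} 36 (2002), 153--183.
\bibitem[Ge04]{Ge04} T. Geisser, Motivic cohomology over Dedekind rings, \emph{Math. Z.} 248 (2004), 773--794.
\bibitem[GL01]{GL01} T. Geisser and M. Levine, The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky, \emph{J. Reine Angew. Math.} 530 (2001), 55--103.
\bibitem[GS18]{GS18} T. Geisser and A. Schmidt, Poitou--Tate duality for arithmetic schemes, \emph{Compos. Math.} 154 (2018), 2020--2044.
\bibitem[HL21]{HL21} J. Haas and M. L\"uders, A local to global principle for higher zero-cycles, \emph{J. Number Theory} 220 (2021), 235--265. Numbering as in the preprint arXiv:1903.05184.
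\bibitem[IT14]{IT14} L. Illusie and M. Temkin, Gabber's modification theorem (log smooth case), Expos\'e X in \emph{Ast\'erisque} 363--364 (2014).
\bibitem[Ja15]{Ja15} U. Jannsen, Rigidity theorems for K- and H-cohomology and other functors, arXiv:1503.08742.
\bibitem[Ja16]{Ja16} U. Jannsen, Hasse principles for higher-dimensional fields, \emph{Ann. of Math.} 183 (2016), 1--71.
\bibitem[JS09]{JS09} U. Jannsen and S. Saito, Kato conjecture and motivic cohomology over finite fields, arXiv:0910.2815.
\bibitem[JS12]{JS12} U. Jannsen and S. Saito, Bertini theorems and Lefschetz pencils over discrete valuation rings, with applications to higher class field theory, \emph{J. Algebraic Geom.} 21 (2012), 683--705.
\bibitem[Ka86]{Ka86} K. Kato, A Hasse principle for two-dimensional global fields, \emph{J. Reine Angew. Math.} 366 (1986), 142--183.
\bibitem[KaS86]{KaS86} K. Kato and S. Saito, Global class field theory of arithmetic schemes, \emph{Contemp. Math.} 55 (1986), 255--331.
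\bibitem[KeS12]{KeS12} M. Kerz and S. Saito, Cohomological Hasse principle and motivic cohomology for arithmetic schemes, \emph{Publ. Math. IH\'ES} 115 (2012), 123--183.
\bibitem[Le01]{Le01} M. Levine, Techniques of localization in the theory of algebraic cycles, \emph{J. Algebraic Geom.} 10 (2001), 299--363.
\bibitem[MVW06]{MVW06} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Mathematics Monographs 2, 2006.
\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[Sa89]{Sa89} S. Saito, A global duality theorem for varieties over global fields, in \emph{Algebraic K-theory: connections with geometry and topology}, Kluwer, 1989, 425--444.
\bibitem[SS10]{SS10} S. Saito and K. Sato, A finiteness theorem for zero-cycles over $p$-adic fields, \emph{Ann. of Math.} 172 (2010), 1593--1639.
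\bibitem[Se64]{Se64} J.-P. Serre, Sur les groupes de congruence des vari\'et\'es ab\'eliennes, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 3--20.
\bibitem[Sp18]{Sp18} M. Spitzweck, A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains, \emph{M\'em. Soc. Math. Fr.} 157 (2018).
\bibitem[Vo11]{Vo11} V. Voevodsky, On motivic cohomology with $\mathbf Z/l$-coefficients, \emph{Ann. of Math.} 174 (2011), 401--438.
\end{thebibliography}
\end{document}
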